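\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\xalg}{\mathfrak X_{\mathrm{alg}}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\xc}[1]{\vspace{.1cm}\noindent{\em #1} }
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\title{Algebraic Vector Fields of Semi-simple Matrix Groups\\ and Affine Homogeneous Spaces are $2$-generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

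\begin{abstract}
We prove that two complete algebraic vector fields generate the Lie algebra of algebraic vector fields on any connected, semi-simple matrix group over $\R$ or $\C$. The same holds on every complex affine homogeneous space other than the line and the tori, and on every smooth real affine variety of dimension at least three.
\end{abstract}

\section{Introduction and main results}

Throughout, $\F$ stands for $\R$ or $\C$, and $M$ is a smooth, geometrically irreducible affine variety over $\F$ of dimension $n\geq2$. An \emph{algebraic vector field} on $M$ is a derivation of the coordinate ring $\F[M]$. These fields form a Lie algebra $\xalg(M)$, and $\Lie(S)$ denotes the subalgebra generated by a subset $S$. A field is \emph{$\F$-complete} if its flow on $M(\F)$ exists for all times in $\F$. We call $M$ \emph{homogeneous} if a connected linear algebraic group acts on $M$ over $\F$, transitively on $M(\C)$.

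A connected, semi-simple matrix group $G\subseteq\mathrm{GL}(\mathbb V)$ over $\F$ is the identity component of $M(\F)$, where $M$ is the Zariski closure of $G$ in $\operatorname{End}(\mathbb V)$, a semi-simple algebraic group. In this case, $\xalg(M)=\xalg(G)$ consists of the vector fields on $G$ with polynomial matrix entries. Jiang and Chen~\cite{JC} proved that $\xalg(G)$ is generated by three $\F$-complete fields. Our main result lowers the number to two, for a much larger class of varieties:

\begin{mainthm}\label{thm:A}
Suppose that one of the following holds:
\begin{enumerate}
\item $\F=\C$, and $M$ is homogeneous and not isomorphic to $(\C^*)^n$;
\item $\F=\R$ and $n\geq3$;
\item $\F=\R$, $n=2$, and either $M$ is homogeneous or $M(\R)$ is compact.
\end{enumerate}
Then, $\xalg(M)=\Lie\{W_1,W_2\}$ for two $\F$-complete algebraic vector fields $W_1$ and $W_2$. In particular, this holds for every connected, semi-simple matrix group over $\R$ or $\C$.
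\end{mainthm}

The number two is optimal, since one field generates a one-dimensional algebra. The range in item~1 is also optimal. Complete algebraic fields on $\C$ are affine, and those on $(\C^*)^n$ preserve the Haar form~\cite{Andersen}, so on these spaces even the set of all complete fields fails to generate. On every other complex affine homogeneous space, this set does generate, by Kaliman and Kutzschebauch~\cite{KK17} (see also~\cite{KK08,DDK}). Item~1 strengthens their theorem, and its proof does not use it. We do not settle the case of real surfaces that are neither compact nor homogeneous, nor the case of inhomogeneous complex varieties.

Two complete generators were known for $\C^n$, by Beldiev and Pogudin~\cite{BP}, whose result we use for that case. They were also known for compact homogeneous spaces, by Jiang and Chen~\cite{JCcompact}; see that paper for the earlier work of Lukatskii on compact manifolds. For noncompact real and for complex semi-simple groups, the best bound we know of is three~\cite{JC}. For $\mathrm{SL}_2(\C)$, this bound had been obtained in~\cite{AR}, improving on~\cite{Andrist}.

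If completeness is not required, then no hypothesis on $M$ is needed:

\begin{mainthm}\label{thm:B}
For any $M$, the Lie algebra $\xalg(M)$ is generated by two elements.
\end{mainthm}

Finite generation of $\xalg(M)$ was proved by Bouaziz~\cite{Bouaziz}.

We record a consequence for diffeomorphism groups. Let $G$ be a connected, semi-simple matrix group over $\F$. Let $\operatorname{Diff}_0(G)$ be the group of diffeomorphisms (biholomorphisms if $\F=\C$) that are smoothly isotopic to the identity within that class, with the compact-open $\mathrm C^\infty$-topology. Let $W_1$ and $W_2$ be as in Theorem~\ref{thm:A}.

\begin{maincor}\label{cor:C}
The maps $e^{tW_1}$ and $e^{tW_2}$, for $t\in\F$, generate a dense subgroup of $\operatorname{Diff}_0(G)$. Hence, for $\F=\R$, the two-input system $\dot x=u_1W_1(x)+u_2W_2(x)$ is approximately controllable on $\operatorname{Diff}_0(G)$ in the sense of~\cite{JC}.
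\end{maincor}

The proofs rest on a criterion for a subalgebra of $\xalg(M)$ to be the whole algebra, and they draw on several earlier ideas. The criterion uses Razmyslov's central polynomials for Lie algebras of vector fields~\cite{Razmyslov}. The strategy of finding a module over a ring of functions inside a Lie algebra, and the use of locally nilpotent fields and $\mathrm{SL}_2$-actions, come from~\cite{KK08,DDK}. Splitting one generator into eigenvectors of the other goes back to Kuranishi~\cite{Kuranishi} and is used in~\cite{BP,JCcompact}; in~\cite{BP}, it is combined with polynomial changes of coordinates.

The criterion is proved in Section~\ref{sec:criterion}. The generators are constructed in Section~\ref{sec:generators}, and the main results are deduced in Section~\ref{sec:proofs}.

\xc{Notation:} Real fields generate $\xalg(M)$ if and only if they generate its complexification, so we work over $\C$ and identify $M$ with $M(\C)$. Let $A:=\C[M]$, $K:=\Frac A$, and $\X:=\operatorname{Der}A$. Let $a_1,\dots,a_N$ be the coordinates of a closed embedding of $M$, defined over $\F$, into affine space.

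In local coordinates at $x\in M$, the formal vector fields form the Lie algebra $\w=\prod_{j\geq-1}\w_j$, where $\w_j$ consists of the fields with homogeneous coefficients of degree $j+1$. Let $J^r_x$ be the space of $r$-jets of vector fields at $x$. For a Lie subalgebra $L\subseteq\X$, let $\widehat L_x$ be its closure in $\w$. We say that $L$ is \emph{jet-dense} at $x$ if $\widehat L_x=\w$. Let $Z(L)$ be the set of points $x$ at which $L$ does not span $T_xM$. We call $L$ \emph{transitive} if $Z(L)$ is empty.

A \emph{valuation} $|\cdot|$ is a Krull valuation of $K$, trivial on $\C^*$ and written multiplicatively. It is an \emph{absolute value} if it is real-valued, and it is \emph{bounded} on a set if it is at most $1$ there. We write $\|a\|:=\max_j|a_j|$.

\section{A criterion for generating all vector fields}\label{sec:criterion}

In this section, $L$ is a Lie subalgebra of $\X$. We attach to $L$ an algebra of functions over which $L$ is a module. The construction is due in substance to Razmyslov~\cite{Razmyslov}, and we prove it in the form that we need.

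\begin{proposition}\label{prop:omega}
There are $r,s\in\N$, depending only on $n$, and a multilinear map $\Omega:\X^s\to A$ such that the following hold for $V=(V_1,\dots,V_s)\in\X^s$ and $W\in\X$:
\begin{enumerate}
\item The field $\Omega(V)\cdot W$ belongs to $\Lie\{V_1,\dots,V_s,W\}$.
\item $W(\Omega(V))=\sum_i\Omega(V_1,\dots,[W,V_i],\dots,V_s)$.
\item The value and the differential of $\Omega(V)$ at a point $x$ depend only on the $r$-jets of the $V_i$ at $x$. As $V$ varies, the values are not all zero, and the differentials span $T_x^*M$.
\end{enumerate}
\end{proposition}

Let $C(L)$ be the unital algebra generated by $\Omega(L^s)$. By items~1 and~2, $L$ is a $C(L)$-module and $C(L)$ is stable under $L$. We call a subalgebra $C\subseteq A$ \emph{large} if $\Frac C=K$ and every absolute value bounded on $C$ is bounded on $A$. The main result of the section is the following:

\begin{theorem}\label{thm:criterion}
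If $L$ is transitive and $C(L)$ is large, then $L=\X$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:omega}]
Let $d:=n^2+2n$. Call a multilinear noncommutative polynomial \emph{balanced} if its variables split into groups of size $d$ and it is alternating in each group. For such a polynomial $P$, let $P(V)$ be the operator on $\X$ obtained by substituting $\ad V_i$ for the variables.

\xc{Step 1: $P(V)$ is $A$-linear.} Fix $x\in M$, and let $\w_{\geq j}:=\prod_{i\geq j}\w_i$, so that $[\w_{\geq i},\w_{\geq j}]\subseteq\w_{\geq i+j}$. A unimodular linear change within a group of arguments does not alter $P(V)$. Since $\dim\w_{-1}=n$ and $\dim\w_0=n^2$, we can thus assume that each group consists of $n$ fields in $\w_{\geq-1}$, $n^2$ fields in $\w_{\geq0}$, and $n$ fields in $\w_{\geq1}$. The degrees add up to zero, so $P(V)$ preserves $\w_{\geq0}$. Hence, $P(V)((f-f(x))W)$ vanishes at $x$ for all $f\in A$ and $W\in\X$. As $x$ is arbitrary, $P(V)(fW)=fP(V)W$.

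\xc{Step 2: Some balanced $P$ is nonzero on $\xalg(\C^n)$.} The projective vector fields on $\C^n$ form a copy of $\mathfrak s:=\mathfrak{sl}_{n+1}(\C)$, which has dimension $d$. It suffices to find a balanced $P$ that is nonzero on the adjoint representation of $\mathfrak s$, and we regard elements of $\mathfrak s$ as matrices in this representation. Let $B$ be the Killing form, and $e=(e_1,\dots,e_d)$ be a basis of $\mathfrak{su}_{n+1}$ orthonormal for $-B$. In this basis, the $e_i$ are real skew-symmetric matrices.

Choose linear maps $T_i$ of $\operatorname{End}(\mathfrak s)$ with $T_i(e_j)=\delta_{ij}\operatorname{id}$, so that $\sum_\sigma\operatorname{sgn}(\sigma)T_1(e_{\sigma(1)})\cdots T_d(e_{\sigma(d)})\neq0$. By Burnside's theorem, each $T_i$ is a linear combination of maps $y\mapsto byb'$, where $b,b'$ are words in the $e_j$. Hence, there is a polynomial
$$
p(y;u)=\sum_{\sigma\in S_d}\operatorname{sgn}(\sigma)\,b_0y_{\sigma(1)}b_1\cdots y_{\sigma(d)}b_d,
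$$
with words $b_i$ whose concatenation is $u_1\cdots u_l$, such that $p(e;e_I)\neq0$ for some $I\in\{1,\dots,d\}^l$. Let $p^\dagger$ be $p$ with all words reversed. Since $p^\dagger(e;e_I)=(-1)^{d+l}p(e;e_I)^\top$ and these matrices are real,
$$
\Theta:=\sum_Ip(e;e_I)\,p^\dagger(e;e_I)\neq0.
$$
Now take groups $y$, $y'$, $u_1,\dots,u_l$, $u'_1,\dots,u'_l$ of $d$ variables each, and consider
\begin{equation}\label{eq:balanced}
p(y;u_{1,1},\dots,u_{l,1})\,p^\dagger(y';u'_{1,1},\dots,u'_{l,1})\prod_{j=1}^l\prod_{i=2}^dB(u_{j,i},u'_{j,i}).
\end{equation}
On $\mathfrak s$, this expression is given by a multilinear polynomial that alternates in $y$ and in $y'$. Indeed, for any $q$ alternating in $y$, the sum $\sum_iq(\dots,[u,[u',y_i]],\dots)$ is again alternating and equals $B(u,u')\,q$ on $\mathfrak s$. Alternating this polynomial in each group $u_j$ and $u'_j$ gives a balanced $P$. When every group is set equal to $e$, the factors $B$ in~\eqref{eq:balanced} force the permutations of $u_j$ and $u'_j$ to agree. The value of $P$ is therefore a nonzero multiple of $\Theta$.

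\xc{Step 3: Passing to scalars.} By Step~1, $P(V)$ is an endomorphism of the tangent bundle, given in local coordinates by a universal formula. By Step~2 and translation invariance, its values at a point span a nonzero $\mathrm{GL}_n$-submodule of $\mathfrak{gl}_n$. If this is the space of scalars, let $Q:=P$. Otherwise, it contains $\mathfrak{sl}_n$, so products of two values span $\mathfrak{gl}_n$. In that case, take a multilinear polynomial that is scalar-valued and not identically zero on $n\times n$ matrices~\cite{Formanek,Razmyslov}. Let $Q$ be obtained by replacing each of its variables with a product of two copies of $P$ in new variables.

In either case, $Q(V)$ is multiplication by a function $\Omega(V)$, and items~1 and~2 follow. In local coordinates, $\Omega$ is a nonzero multidifferential operator with constant coefficients, and hence, so is $\partial_1\circ\Omega$. Item~3 follows from this and $\mathrm{GL}_n$-equivariance.
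\end{proof}

\begin{lemma}\label{lem:locus}
There is a finite set $F\subseteq L$ such that every $V\in\X$ with $[V,F]\subseteq L$ is tangent to each irreducible component of $Z(L)$. If $L$ is transitive, then $0$ and $A$ are the only $L$-stable ideals of $A$.
\end{lemma}

\begin{proof}
The set $Z(L)$ is defined by the ideal generated by the functions $\omega(V_1,\dots,V_n)$, for regular $n$-forms $\omega$ and $V_i\in L$. A finite set $F$ of fields suffices to generate this ideal. If $[V,F]\subseteq L$, then $V$ preserves the ideal by the Leibniz rule, so its local flow preserves each component. For the second claim, the zero set of a stable ideal is invariant under the local flows of $L$, and hence, is both open and closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We first show that $A$ is integral over $C:=C(L)$. Otherwise, some valuation ring of $K$ contains $C$ but not $A$. Let $\nu$ be its additive valuation, and $\gamma:=-\min_j\nu(a_j)>0$. For $f\in A$, set
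$$
|f|:=\inf\{e^{-p/q}\mid p\in\mathbb Z,\ q\in\N,\ q\nu(f)\geq p\gamma\}.
$$
This is finite because $\nu(f)\geq-\gamma\deg f$. It is a multiplicative ultrametric seminorm on $A$ that is trivial on $\C^*$, bounded on $C$, and not bounded on $A$. Among all seminorms with these properties, choose one whose kernel, a prime ideal $\mathfrak p$, is minimal.

Fix $V\in L$. There is a constant $c$ with $\deg V^if\leq\deg f+ci$ for all $f$ and $i$. Thus, for small $\epsilon\in(0,1)$, we have that $|V^if|\epsilon^i\to0$ for all $f\in A$. Let $|f|':=\max_{i\geq0}|V^if|\epsilon^i$. This is a Gauss norm of the series $\sum_i(V^if)t^i/i!$, which depends multiplicatively on $f$, so $|\cdot|'$ is multiplicative. It dominates $|\cdot|$, and it is bounded on $C$ because $C$ is $V$-stable. By minimality, its kernel is $\mathfrak p$, so $V\mathfrak p\subseteq\mathfrak p$. Lemma~\ref{lem:locus} now gives $\mathfrak p=0$. Thus, $|\cdot|$ extends to an absolute value on $K$, which contradicts the largeness of $C$.

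Hence, $A$ is a finite $C$-module. Since $\Frac C=K$, the ideal $\{f\in A\mid fA\subseteq C\}$ is nonzero. It is $L$-stable, as $(Vf)g=V(fg)-f\,Vg$, so it equals $A$ and $C=A$. Thus, $L$ is an $A$-submodule of $\X$ that spans every tangent space, and $L=\X$ by Nakayama's lemma.
\end{proof}

We next give a test for largeness and a test for jet-density.

\begin{proposition}\label{prop:growth}
Suppose that $\Frac C(L)=K$ and that for every valuation with $\|a\|>1$, there are $V\in L$ and $j$ with $|Va_j|\geq\|a\|^3$. Then, $C(L)$ is large.
\end{proposition}

\begin{proof}
Let $C:=C(L)$, and let $C^*$ be its complete integral closure, i.e., the ring of $f\in K$ such that $cf^m\in C$ for some nonzero $c\in C$ and all $m\geq0$. This ring is integrally closed: if $f$ is integral over $C^*$, then $C[f]$ lies in a finitely generated $C$-submodule of $K$. By Seidenberg's theorem~\cite{Seidenberg}, a derivation of a domain containing $\mathbb Q$ preserves its complete integral closure. Thus, $C^*$ is $L$-stable.

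Choose a nonzero $c\in C$ with $ca_j\in C$ for all $j$. Suppose that $ca_j^i\in C^*$ for all $j$ and all $0\leq i\leq\tau$; this holds for $\tau=1$. Take a valuation bounded on $C^*$ with $\|a\|>1$, and let $V$ and $j$ be as in the hypothesis. The identity
$$
\tau!\,c\,(Va_j)^\tau=\sum_{i=0}^\tau\binom\tau i(-a_j)^{\tau-i}\,V^\tau(ca_j^i)
$$
gives $|c|\,\|a\|^{3\tau}\leq\|a\|^\tau$. Hence, the elements $ca_j^i$, for all $j$ and $i\leq2\tau$, lie in every valuation ring containing $C^*$, and so in $C^*$. By induction, $ca_j^i\in C^*$ for all $i$. An absolute value bounded on $C$ is bounded on $C^*$, and therefore satisfies $|a_j|\leq1$.
\end{proof}

\begin{lemma}\label{lem:jets}
Let $\xi_1,\dots,\xi_p,\theta_1,\dots,\theta_b\in\X$, with $p\geq1$ and $p+b=n$, be linearly independent at some point, with the $\xi_i$ locally nilpotent. Let $k_1,\dots,k_b\in A$ be nonconstant and annihilated by all the $\theta_j$. Let $k\in\ker\xi_1$ be nonconstant, and let $h\in A$ satisfy $\xi_1h\neq0$. Then, the Lie algebra generated by
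$$
(\ker\xi_i)\,\xi_i,\quad\theta_j,\quad k_j\theta_j,\quad h\xi_1,\quad kh\xi_1\qquad(1\leq i\leq p,\ 1\leq j\leq b)
$$
is jet-dense at every point of a nonempty Zariski open set.
\end{lemma}

\begin{proof}
At a general point $x$, let $\mathfrak n_j\subseteq\w_j$ be the space of leading terms of degree $j$ of this Lie algebra. We show that $\mathfrak n_j=\w_j$ for all $j$, which is clear for $j=-1$. Use the values of the $\xi_i$ and $\theta_j$ as a basis of $T_xM$, with matrix units $E_{il}\in\w_0$.

Since $\ker\xi_i$ has transcendence degree $n-1$, its differentials span the annihilator of $\xi_i(x)$. Thus, $E_{il}\in\mathfrak n_0$ for $i\leq p$ and $l\neq i$. The leading term of $(k_j-k_j(x))\theta_j$ is a nonzero combination of $E_{p+j,1},\dots,E_{p+j,p}$. Taking brackets with the former units, we obtain each of these, and then all of $\mathfrak{sl}_n$.

For $j\geq0$, the $\mathfrak{sl}_n$-module $\w_j$ is the sum of two nonisomorphic irreducible modules, one of which consists of the divergence-free fields. That one lies in $\mathfrak n_j$, because it contains the leading term of $(k-k(x))^{j+1}\xi_1$. The leading terms of $(h-h(x))\xi_1$ and $(k-k(x))(h-h(x))\xi_1$ have nonzero divergence, so $\mathfrak n_0=\w_0$ and $\mathfrak n_1=\w_1$. For $j\geq2$, the element $[x_2^j\partial_1,x_1^2\partial_1]=2x_1x_2^j\partial_1$ of $\mathfrak n_j$ has nonzero divergence, so $\mathfrak n_j=\w_j$.
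\end{proof}

\section{The two complete generators}\label{sec:generators}

Subsection~\ref{ssec:real} gives the generators for the real case and for Theorem~\ref{thm:B}. Subsections~\ref{ssec:complex} and~\ref{ssec:cylinder} treat complex homogeneous spaces.

\subsection{The generators for the real case}\label{ssec:real}

We allow $\F=\R$ or $\F=\C$ here. Fix a linear form $\ell$ over $\F$ such that $\rho_1:=\sum_ja_j^2+\ell$ has finitely many critical points on $M$; a general $\ell$ will do. If $n\geq3$, let $V_0:=0$. If $n=2$, let $V_0$ be any field defined over $\F$ with $V_0\rho_1\neq0$. The main result of the subsection is the following:

\begin{theorem}\label{thm:real}
There are a polynomial $g$ of degree at most $2n+1$ and fields $W_1,W_2$, all defined over $\F$, such that $\Lie\{W_1,W_2\}=\X$ and
$$
W_1\rho_1=V_0\rho_1,\qquad W_2\rho_2=0,\qquad\mbox{where }\ \rho_2:=\Big(\sum_ja_j^2\Big)^{n+1}+g.
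$$
\end{theorem}

Fix finitely many generators $\xi_\alpha$ of the $\F[M]$-module $\xalg(M)$, and a finitely generated field $\F_0\subseteq\F$ over which all the data so far are defined. Choose $g$ with coefficients in $\F$ that are algebraically independent over $\F_0$. Then, $\rho_2$ also has finitely many critical points. For $i=1,2$, let $\zeta_{i,1},\dots,\zeta_{i,q}$ be the fields $(\xi_\alpha\rho_i)\xi_\beta-(\xi_\beta\rho_i)\xi_\alpha$. They annihilate $\rho_i$ and span $\ker d_x\rho_i$ at every noncritical point $x$. For a sufficiently large integer $d$, define
$$
W_1:=V_0+\sum_lf_{1,l}\,\zeta_{1,l},\qquad W_2:=\sum_lf_{2,l}\,\zeta_{2,l},\qquad L:=\Lie\{W_1,W_2\}.
$$
Here, $f_i=(f_{i,l})_l$ consists of polynomials of degree $d$ in $a_1,\dots,a_N$ over $\F$, and the coefficients of $g$, $f_1$, and $f_2$ together are algebraically independent over $\F_0$.

Each of the three blocks $g$, $f_1$, $f_2$ is thus generic over the field generated by $\F_0$ and the other two. We use this through the following dimension count. Consider a constructible condition, defined over that field, on the block and on a point of a variety $Y$. Suppose that for each point of $Y$, it has codimension at least $c$ in the block. Then, for our choice of the block, it holds on a subset of $Y$ of dimension at most $\dim Y-c$, which is empty if $c>\dim Y$.

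Let $\Sigma$ be the zero set of $W_1$.

\begin{lemma}\label{lem:zeros}
The following hold:
\begin{enumerate}
\item $\dim\Sigma\leq\min\{1,n-2\}$, $\rho_2$ is nonconstant on each curve in $\Sigma$, and $W_2$ has no zero on $\Sigma$.
\item For $x\notin\Sigma$, the covectors $d_x(W_1^j\rho_2)$, $0\leq j\leq2n$, span $T_x^*M$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a noncritical point $x$ of $\rho_1$, the equation $W_1(x)=0$ requires $(V_0\rho_1)(x)=0$ and then imposes $n-1$ conditions on $f_1$. This bounds $\dim\Sigma$. Since $W_1$ does not involve $g$, the function $\rho_2$ is nonconstant on each curve in $\Sigma$ and has no critical point on $\Sigma$. For $x\in\Sigma$, the equation $W_2(x)=0$ therefore imposes $n-1>\dim\Sigma$ conditions on $f_2$.

For item~2, take local coordinates in which $W_1=\partial_1$. The entries of the covectors are distinct partial derivatives of $\rho_2$ of order at most $2n+1$, so they take arbitrary values as $g$ varies. Failure to span has codimension $n+2>n$.
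\end{proof}

\begin{lemma}\label{lem:twopoint}
For any distinct $x,x'\notin\Sigma$, the map $L\to J:=J^r_x\oplus J^r_{x'}$ is onto.
\end{lemma}

\begin{proof}
Let $m:=\dim J+2n+1$. It suffices to show that for fixed $x,x'$, failure has codimension greater than $2n$ in $f_2$. Let $\Phi_t$ be the local flow of $W_1$. By Lemma~\ref{lem:zeros}, the hyperplane $\ker d_x(\rho_2\circ\Phi_t)$ is defined for all small $t\neq0$ and is not constant in $t$, and likewise at $x'$. Choose small times $t_1,\dots,t_m$ such that these hyperplanes are pairwise distinct at $x$ and at $x'$, and such that the $2m$ points $\Phi_{t_l}(x),\Phi_{t_l}(x')$ are distinct.

Let $S_l\subseteq J$ be the space of jets of local fields that annihilate $\rho_2\circ\Phi_{t_l}$. Then, $S_l+S_{l'}=J$ for $l\neq l'$. Let $u_l\in S_l$ be the jet of $\Phi_{t_l}^*W_2$. Since $\Phi_t^*W_2=\sum_jt^j(\ad W_1)^jW_2/j!$, each $u_l$ lies in the image of $L$. For $d\geq2m(r+1)$, polynomial interpolation at the $2m$ points shows that the linear map $f_2\mapsto(u_l)_l\in\bigoplus_lS_l$ is onto.

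If $L\to J$ is not onto, then a nonzero functional on $J$ annihilates all the $u_l$. A given functional vanishes on at most one $S_l$, so it imposes at least $m-1$ conditions on $f_2$. Up to scale, the functionals form a space of dimension $\dim J-1$. The codimension is thus at least $m-\dim J>2n$.
\end{proof}

\begin{lemma}\label{lem:infinity}
For every valuation with $\|a\|>1$, there are $i$ and $j$ with $|W_ia_j|\geq\|a\|^3$.
\end{lemma}

\begin{proof}
Below, $c$ denotes constants independent of $d$ and of the valuation. The matrix $D_i:=(\zeta_{i,l}a_j)_{j,l}$ has rank $n-1$ off a finite subset of $M$. Let $\overline M$ be the closure of the graph of $x\mapsto(\ker D_1(x),\ker D_2(x))$ in the product of $\mathbb P^N$ and two Grassmannians. Its part over the hyperplane at infinity has dimension at most $n-1$. At a point $(z,E_1,E_2)$ of this part, requiring that the degree-$d$ part of $f_i$, evaluated at $z$, lie in $E_i$ for both $i$ imposes $2(n-1)$ conditions on $(f_1,f_2)$. Hence, this happens at no such point, over $\C$ or over any extension field.

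Let $\|a\|=|a_{j_0}|>1$. The valuation has a center $(z,E_1,E_2)$ on $\overline M$ at infinity, with coordinates in the residue field. Thus, for some $i$, the reduction of the vector $f_i/a_{j_0}^d$ does not lie in $E_i$.

Let $D'$ be an $(n-1)\times(n-1)$ submatrix of $D_i$ with $|\det D'|$ maximal. The minors of this size generate an ideal with finite zero set, which therefore contains a monic polynomial in $a_{j_0}$. It follows that $|\det D'|\geq\|a\|^{-c}$, so the entries of $D'^{-1}$ are at most $\|a\|^c$. Write the rows of $D_i$ that meet $D'$ as $D'D''$. By Cramer's rule, the valuation is bounded on the entries of $D''$. Also, $D''$ contains an identity block, so the kernel of its reduction is $E_i$. Hence, some entry of $D''f_i$ has value $\|a\|^d$, and some entry of $D_if_i$ has value at least $\|a\|^{d-c}$. Since $|V_0a_j|\leq\|a\|^c$, the claim follows for large $d$.
\end{proof}

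\begin{proof}[Proof of Theorem~\ref{thm:real}]
By Lemma~\ref{lem:twopoint}, $Z(L)\subseteq\Sigma$. An irreducible component of $Z(L)$ would be a point or a curve, and $W_2$ would be tangent to it by Lemma~\ref{lem:locus}. As $W_2$ has no zero on $\Sigma$ and $W_2\rho_2=0$, it would be a curve on which $\rho_2$ is constant. Lemma~\ref{lem:zeros} excludes this, so $L$ is transitive.

By Lemma~\ref{lem:twopoint} and Proposition~\ref{prop:omega}, $C(L)$ separates the points of $M\setminus\Sigma$. By Noetherianity, finitely many of its elements do so. An injective morphism is birational onto its image, so $\Frac C(L)=K$. Thus, $C(L)$ is large by Lemma~\ref{lem:infinity} and Proposition~\ref{prop:growth}, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\subsection{The generators for the complex case}\label{ssec:complex}

Let $G=U\rtimes R$ be a connected complex linear algebraic group, with unipotent radical $U$ and Levi subgroup $R$, that acts faithfully and transitively on $M$. The main result of the subsection is the following:

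\begin{theorem}\label{thm:complex}
If $G$ is not solvable and $U$ is not transitive on $M$, then $\X$ is generated by two $\C$-complete fields.
\end{theorem}

We regard the Lie algebra $\mathfrak g$ of $G$ as a subalgebra of $\X$. Let $T$ be a maximal torus of $R$, with Lie algebra $\mathfrak t$ and fixed point set $M^T$. Unless otherwise stated, weights refer to $T$. For each root $\alpha$ of $R$, let $(E_\alpha,H_\alpha,E_{-\alpha})$ be an $\mathfrak{sl}_2$-triple. Let $\Xi$ consist of the $E_\alpha$ and a basis of weight vectors of the Lie algebra of $U$. The elements of $\Xi$ are locally nilpotent.

\begin{lemma}\label{lem:basic}
The following hold:
\begin{enumerate}
\item There is a $U$-invariant weight vector $k_U\in A$ of nonzero weight. For each $\xi\in\Xi$, $\ker\xi$ contains a weight vector of nonzero weight.
\item At each $x\in M^T$, some $E_\alpha(x)$ is nonzero. Moreover, $\dim M^T\leq n-2$.
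\end{enumerate}
\end{lemma}

\begin{proof}
A $U$-orbit is a proper closed subset, and its ideal contains a nonzero $U$-invariant. Thus, $A^U\neq\C$, while $(A^U)^R=\C$, which gives $k_U$. For $\xi=E_\alpha$, take a highest weight vector of a nontrivial $\mathfrak{sl}_2$-submodule of $A$.

The group $R$ has no fixed point, since $U$ would otherwise be transitive. So if $x\in M^T$, then $E_\alpha(x)\neq0$ for some $\alpha$. Also, $E_{-\alpha}(x)\neq0$, because a point of an affine variety fixed by a Borel subgroup of $\mathrm{SL}_2$ is fixed by $\mathrm{SL}_2$. Hence, $T_xM$ has two distinct nonzero weights.
\end{proof}

For each root $\alpha$, the algebra $A$ is spanned by \emph{$\alpha$-strings}, i.e., sequences $f_0,\dots,f_\lambda$ of weight vectors with $E_\alpha f_i=if_{i-1}$ and $E_{-\alpha}f_i=(\lambda-i)f_{i+1}$. The $H_\alpha$-weight of $f_i$ is $\lambda-2i$, and the reversed sequence is a $(-\alpha)$-string. A direct computation gives the classical invariants
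\begin{equation}\label{eq:transvectant}
q_j:=\sum_{i=0}^{2j}(-1)^i\binom{2j}{i}f_if_{2j-i}\in\ker E_\alpha,\qquad0\leq2j\leq\lambda.
\end{equation}

\xc{An initial field.} Let $G':=U[R,R]$. The quotient $M/G'$ is a torus of some dimension $b\geq0$. Choose a subtorus $S$ of the center of $R$ that is isogenous to it under the quotient map, and a basis $\theta_1,\dots,\theta_b$ of the Lie algebra of $S$. The characters of $M/G'$ are $G'$-invariant units of $A$, and their $S$-weights form a subgroup of finite index in the character group of $S$.

Fix a root $\alpha_0$, and write $E:=E_{\alpha_0}$. Take a weight vector in $\ker E$ of positive $H_{\alpha_0}$-weight. Multiplying a power of it by one of these units, we obtain such a vector $k_0$ that is $S$-invariant. Let $h:=E_{-\alpha_0}k_0$. Then, $h$ is $S$-invariant, and $Eh$ is a nonzero multiple of $k_0$.

Since semi-simple elements are dense in the Lie algebra of $R$, there are $H\in\mathfrak t$ and $\gamma\in R$ such that $\gamma\cdot H$ has a nonzero component along every $E_\alpha$. As $\ker E$ has transcendence degree $n-1>\dim M^T$, it contains a nonzero $f$ that vanishes on $\gamma^{-1}M^T$. If $b>0$, then $M^T$ is empty, and we take $f=1$. Define
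\begin{equation}\label{eq:V1}
Y:=fhE+k_0^{m_0}fhE+\sum_{j=1}^bk_0^{(j+1)m_0}\theta_j,\qquad V_1:=\gamma\cdot(H+Y),
\end{equation}
where $m_0$ is so large that no weight occurs in two of the $b+2$ summands of $Y$. Note that $V_1=\gamma\cdot H$ at all points of $M^T$.

\begin{lemma}
The field $V_1$ is $\C$-complete.
\end{lemma}

\begin{proof}
It suffices to integrate the time-dependent field $(e^{tH})^*Y$. It has the form $u_tE+\sum_jv_{j,t}\theta_j$, where $u_t$ and $v_{j,t}$ are entire in $t$ and $S$-invariant, and $E^2u_t=Ev_{j,t}=0$. The fields $E$ and $\theta_j$ commute. The curve $\exp(\sigma E+\sum_j\tau_j\theta_j)x$ is thus a trajectory provided that
$$
\dot\sigma=u_t(x)+\sigma\,(Eu_t)(x),\qquad\dot\tau_j=v_{j,t}(x).
$$
These linear equations have entire solutions.
\end{proof}

\xc{A sequence of conjugates.} For $V\in\X$, let $L(V)$ be the Lie algebra generated by the weight components $V_\mu$ of $V$. For $\xi\in\Xi$, let $\mathcal M_\xi$ be the countable multiplicative monoid generated by a basis of weight vectors of $\ker\xi$. Consider $k,k'\in\mathcal M_\xi$, with $k$ of nonzero weight. The field $\delta:=k^mk'\xi$ is locally nilpotent and has a single weight $\beta$, which tends to infinity with $m$. If $V$ is complete, then so is
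$$
V':=e^{\ad\delta}V=\sum_{j,\mu}\frac1{j!}(\ad\delta)^jV_\mu,
$$
as it is the image of $V$ under an algebraic automorphism. For large $m$, the weights $\mu+j\beta$ of the terms are pairwise distinct. Thus, $V_\mu$ and $[\delta,V_\mu]$ lie in $L(V')$, and hence,
\begin{equation}\label{eq:step}
L(V)+[\delta,L(V)]\subseteq L(V').
\end{equation}

List all quadruples consisting of such $\xi,k,k'$ and an infinite arithmetic progression in $\N$, with each quadruple repeated infinitely often. Starting from~\eqref{eq:V1}, let $V_{i+1}:=V_i'$, using the $i$th quadruple and a sufficiently large $m$ in its progression. Let $L$ be the union of the increasing algebras $L(V_i)$. By~\eqref{eq:step}, it has the following property:
\begin{itemize}
\item[(P)] For all $\xi,k,k'$ as above and every finite $F\subseteq L$, the set of $m$ with $[k^mk'\xi,F]\subseteq L$ meets every infinite arithmetic progression.
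\end{itemize}
Also, $V_1\in L$ and $[\mathfrak t,L]\subseteq L$. We now check the hypotheses of Theorem~\ref{thm:criterion}.

\begin{proposition}\label{prop:dense}
The algebra $L$ is jet-dense at some point.
\end{proposition}

\begin{proof}
The conjugates of the elements of $\Xi$ span the Lie algebra of $G'$. Choose such conjugates $\xi_1=E,\xi_2,\dots,\xi_{n-b}$ that, together with the $\theta_j$, are independent at some point. Apply Lemma~\ref{lem:jets} to these fields, with $k_0^{(j+1)m_0}$, $k_0^{m_0}$, and $fh$ in place of $k_j$, $k$, and $h$. Let $x$ be a point of the resulting open set at which no element of any $\mathcal M_\xi$ vanishes.

Let $\mathcal N$ be the Lie algebra of all $V\in\X$ that normalize $\widehat L_x$. It contains $L$ and $\mathfrak t$. For $W\in L$, the jet of any given order of $k(x)^{-m}[k^mk'\xi,W]$ at $x$ is a polynomial in $m$. By (P), it is the jet of an element of $L$ for infinitely many $m$, and hence, also for $m=0$. Thus, $(\ker\xi)\xi\subseteq\mathcal N$ for all $\xi\in\Xi$.

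In particular, $\mathfrak g\subseteq\mathcal N$, so $\mathcal N$ is $G$-stable. It therefore contains each $(\ker\xi_i)\xi_i$, the field $Y=\gamma^{-1}\cdot V_1-H$, and each summand of $Y$ in~\eqref{eq:V1}. By Lemma~\ref{lem:jets}, $\mathcal N$ is jet-dense at $x$. Thus, $\widehat L_x$ is a nonzero ideal of the simple Lie algebra $\w$, and so equals $\w$.
\end{proof}

\begin{proposition}\label{prop:transitive}
The algebra $L$ is transitive.
\end{proposition}

\begin{proof}
Suppose that $Z$ is an irreducible component of $Z(L)$, with prime ideal $\mathfrak p$. By Proposition~\ref{prop:dense}, $Z\neq M$. By Lemma~\ref{lem:locus}, $\mathfrak t$ and $V_1$ are tangent to $Z$. By the same lemma and (P), we have the following alternative for each $\xi\in\Xi$:
\begin{itemize}
\item[$(*)$] Either $\xi$ is tangent to $Z$, or $\mathfrak p$ contains all elements of $\ker\xi$ of nonzero weight.
\end{itemize}
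At $x\in M^T$, the vector $V_1(x)=(\gamma\cdot H)(x)$ is not fixed by $T$, by Lemma~\ref{lem:basic}. Hence, $Z\not\subseteq M^T$.

Suppose that some $E_\alpha$ is not tangent to $Z$. Consider an $\alpha$-string and an index $j$ such that $2j\leq\lambda$ and $f_j$ has nonzero weight. By $(*)$, the element $q_j$ of~\eqref{eq:transvectant} lies in $\mathfrak p$. Modulo $f_0,\dots,f_{j-1}$, which have nonzero weights, $q_j$ is a nonzero multiple of $f_j^2$. By induction on $j$, we obtain that $f_j\in\mathfrak p$.

If $E_{-\alpha}$ is not tangent to $Z$ either, then by symmetry $\mathfrak p$ contains all elements of $A$ of nonzero weight, which contradicts $Z\not\subseteq M^T$. If $E_{-\alpha}$ is tangent to $Z$, then $\mathfrak p$ contains every $\alpha$-string with $\lambda>0$, since it contains $f_0$. Then, $E_\alpha A\subseteq\mathfrak p$, so $E_\alpha$ is tangent to $Z$ after all.

Thus, $Z$ is $R$-invariant, and $UZ=M$. It follows that $k_U\notin\mathfrak p$, so $Z$ is $U$-invariant by $(*)$. This contradicts $Z\neq M$.
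\end{proof}

\begin{proposition}\label{prop:large}
The algebra $C:=C(L)$ is large.
\end{proposition}

\begin{proof}
Let $|\cdot|$ be an absolute value bounded on $C$. Let $\xi\in\Xi$, and let $k\in\mathcal M_\xi$ have nonzero weight. By (P) and item~2 of Proposition~\ref{prop:omega}, for each $c\in C$, the set of $m$ with $k^m\xi c\in C$ meets every infinite progression. By Proposition~\ref{prop:dense} and item~3 of Proposition~\ref{prop:omega}, some $c$ has $\xi c\neq0$. Letting $m\to\infty$ gives $|k|\leq1$. The differences of these exponents $m$ generate $\mathbb Z$, so $k\in\Frac C$. It also follows that $\xi$ preserves $\Frac C$.

For any $k'\in\mathcal M_\xi$, this applies to $k'^{\,l}k$ for all large $l$. Hence, $|k'|\leq1$ and $k'\in\Frac C$. Thus, $\ker\xi\subseteq\Frac C$, and $|\cdot|$ is bounded on $\ker\xi$.

Now consider an $\alpha$-string. It lies in $\Frac C$, since $f_\lambda\in\ker E_{-\alpha}$ and $E_\alpha$ preserves $\Frac C$. Let $j$ be the least index at which $|f_j|$ is maximal. Reversing the string if necessary, we can assume that $2j\leq\lambda$. The middle term of~\eqref{eq:transvectant} then strictly dominates the others, so $|f_j|^2=|q_j|\leq1$. As the strings span $A$, the proof is complete.
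\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
By Propositions~\ref{prop:transitive} and~\ref{prop:large} and Theorem~\ref{thm:criterion}, $L=\X$. Since $\X$ is finitely generated by Theorem~\ref{thm:real}, $L(V_i)=\X$ for some $i$. Let $W_2:=V_i$, and choose $W_1\in\mathfrak t$ at which the weights occurring in $W_2$ take distinct values. Both fields are complete. Each weight component of $W_2$ is a linear combination of the fields $(\ad W_1)^jW_2$, so $\Lie\{W_1,W_2\}=\X$.
\end{proof}

\subsection{The generators for the product of a line and a torus}\label{ssec:cylinder}

Let $M=\C\times(\C^*)^b$ with $b\geq1$ and coordinates $(y,z_1,\dots,z_b)$, and let $\theta_j:=z_j\partial_{z_j}$. Choose purely imaginary numbers $\lambda_0,\dots,\lambda_b$ that are linearly independent over $\mathbb Q$. Define
$$
u:=\lambda_0+\sum_{j=1}^b(z_j+z_j^{-1}),\qquad W_1:=\sum_{j=1}^b\lambda_j\theta_j+uy\,\partial_y,\qquad W_2:=\partial_y+\sum_{j=1}^by^j\theta_j.
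$$

\begin{theorem}\label{thm:cylinder}
The fields $W_1$ and $W_2$ are $\C$-complete, and $L:=\Lie\{W_1,W_2\}$ equals $\X$.
\end{theorem}

\begin{proof}
Let $\phi(z):=\sum_j(z_j-z_j^{-1})/\lambda_j$ and $z(t):=(e^{\lambda_jt}z_j)_j$. The flow of $W_1$ is
$$
\Phi_t(y,z)=\big(y\,e^{\lambda_0t+\phi(z(t))-\phi(z)},\ z(t)\big).
$$
The trajectories of $W_2$ are the curves $z_j=c_j\exp(y^{j+1}/(j+1))$, with $y$ as time. Thus, both fields are complete. Exponentials of distinct polynomials without constant term are linearly independent over $\C[y]$, so every trajectory of $W_2$ is Zariski dense. In particular, the only rational functions annihilated by $W_2$ are the constants.

\xc{Jet-density and transitivity.} Fix $x\in M$, and let $\mathcal N:=\X\cap\widehat L_x$. Expanding in $t$ shows that $\Phi_t^*W_2\in\widehat L_x$ for all $t$. By Kronecker's theorem, each rotation $(y,z)\mapsto(\zeta y,z)$ with $|\zeta|=1$ is a locally uniform limit of maps $\Phi_t$. Hence, $\zeta^{-1}\partial_y+\sum_j\zeta^jy^j\theta_j\in\mathcal N$ for all such $\zeta$, so $\partial_y$ and the $y^j\theta_j$ lie in $\mathcal N$.

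Taking brackets with $\partial_y$ gives $y\theta_j,\theta_j\in\mathcal N$. Then, $uy\partial_y\in\mathcal N$, and taking brackets with the $\theta_j$ gives $z_j^{\pm1}y\partial_y\in\mathcal N$. Repeated brackets of these with $\partial_y$ give $z^\mu\partial_y\in\mathcal N$ for all $\mu\in\mathbb Z^b$. Lemma~\ref{lem:jets}, with $\xi_1=\partial_y$, $k_j=y$, $h=z_1^{-1}y$, and $k=z_1^2$, shows that $L$ is jet-dense at a general $x$. The set $Z(L)$ is thus a proper subvariety invariant under $W_2$, so it is empty.

\xc{Largeness.} Let $C:=C(L)$. By item~3 of Proposition~\ref{prop:omega}, $K$ is a finite extension of $\Frac C$. The normalized trace $y_0\in\Frac C$ of $y$ satisfies $W_2y_0=1$, so $y-y_0$ is constant. Thus, $y$ and $u=(W_1y)/y$ lie in $\Frac C$. Each $z_j^{\pm1}$ is a $\C$-linear combination of the functions $W_1^iu$, so $\Frac C=K$.

Let $|\cdot|$ be an absolute value bounded on $C$. For $W\in L$ and $f\in A$, let $|f|_W:=\sup_{i\geq0}|W^if|$. On the ring where it is finite, which contains $C$, this norm is multiplicative, as a limit of Gauss norms. It also satisfies $|Wf|_W\leq|f|_W$. Suppose that $Wg=vg$, where $g\in K^*$, $v\in A$, and $|v|_W<\infty$. Writing $g=c/c'$ with $c,c'\in C$, we have that $vcc'=c'\,Wc-c\,Wc'$, and hence, $|v|_W\leq1$.

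We apply this to $W_1y=uy$ and to $W_2z_1=yz_1$. The finiteness condition holds because the $W_1^iu$ and the $W_2^iy$ span finite-dimensional spaces over $\C$. We obtain that $|z_j^{\pm1}|\leq1$ and $|y|\leq1$. Thus, $C$ is large, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}

Theorem~\ref{thm:B} is contained in Theorem~\ref{thm:real}. We prove Theorem~\ref{thm:A}.

\xc{The real case.} Take $W_1$ and $W_2$ from Theorem~\ref{thm:real}. The functions $\rho_1$ and $\rho_2$ are proper and bounded below on $M(\R)$. Since $W_2\rho_2=0$, the field $W_2$ is complete. If $n\geq3$, then $W_1\rho_1=0$, so $W_1$ is complete as well. If $M(\R)$ is compact, then every field is complete.

If $M$ is a homogeneous surface, choose the embedding so that the group acts linearly on $a_1,\dots,a_N$, and take $V_0$ in its real Lie algebra with $V_0\rho_1\neq0$. Then, $W_1\rho_1=V_0\rho_1$ is a polynomial of degree at most two. Thus, $|W_1\rho_1|\leq c\,(\rho_1+c')$ on $M(\R)$ for some constants $c,c'$, and $W_1$ is complete by Gronwall's inequality.

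\xc{The complex case.} We can assume that the group $G$ acts faithfully. By Theorem~\ref{thm:complex}, it remains to consider the case where $G$ is solvable or its unipotent radical is transitive. By Rosenlicht's theorem~\cite[Theorem~5]{Rosenlicht}, a homogeneous space of a connected solvable linear algebraic group is isomorphic to $\C^p\times(\C^*)^b$. By hypothesis, $p\geq1$. There are three cases:
\begin{itemize}
\item If $b=0$, then $M=\C^n$ with $n\geq2$, and two complete generators exist by~\cite[Corollary~2]{BP}.
\item If $b\geq1$ and $p=1$, then Theorem~\ref{thm:cylinder} applies.
\item If $b\geq1$ and $p\geq2$, then Theorem~\ref{thm:complex} applies to the group $(\C^p\rtimes\mathrm{SL}_p(\C))\times(\C^*)^b$.
\end{itemize}

Finally, the Zariski closure of a nontrivial connected, semi-simple matrix group is homogeneous, has dimension at least three, and is not a torus. \hfill\qed

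\subsection{Proof of Corollary~\ref{cor:C}}

It is shown in~\cite[Section~4.2]{JC}, by means of~\cite[Theorem~2.5]{Varolin}, that the flows of complete fields generating $\xalg(G)$ generate a dense subgroup of $\operatorname{Diff}_0(G)$. The argument is written there for three fields, but it uses only completeness and generation. It thus applies to $W_1$ and $W_2$. Every element of the subgroup is the terminal flow map of a piecewise constant control, which gives the statement on controllability. \hfill\qed

\end{document}
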